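\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\HH}{{\bf H}}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\ee}{{\bf e}}
\newcommand{\tp}{{}^t\!}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title{The first relations between theta constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $2^g$ theta constants of second order generate, up to normalization, the ring of Siegel modular forms of level $(2,4)$, but the ideal of their relations is known only for $g\leq 3$. We prove that the least degree of a relation has order of magnitude $g\log g$. Hence the modular forms of level two which are polynomials in these theta constants can be identified with Heisenberg invariant polynomials in all weights up to a constant times $g\log g$, and this order is optimal. In that range we obtain their exact dimension and, in weight at least $(2+\delta)g$, the asymptotic multiplicity of every irreducible representation of the finite symplectic group.
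\end{abstract}

\maketitle

\section*{Introduction}

The theta constants of second order $\Theta[\sigma]$, $\sigma\in\FF_2^g$, reduce many questions about Siegel modular forms to questions about polynomials. A polynomial in the $\Theta[\sigma]$'s which is invariant under the Heisenberg group is a modular form on $\Gamma_g(2)$, and the ring of all forms of even weight is the normalization of the ring of such polynomials (\cite{Igusa}, \cite{SM}, \cite{R}). Dalla Piazza and van Geemen \cite{DG} used this to decompose spaces of modular forms of small genus and weight under $Sp(2g)=Sp(2g,\FF_2)$. The invariant theory can be done in any genus. To transfer its results to modular forms, however, one must know the algebraic relations between the $\Theta[\sigma]$'s.

There are none for $g\leq2$, and for $g=3$ they are generated by one relation of degree $16$ (\cite{vGvdG}, \cite{R}). For $g=4$ Freitag and Oura \cite{FO} found a relation of degree $24$, and the relations between code polynomials were determined through degree $32$ in \cite{OPY}. For arbitrary $g$ there is no Heisenberg invariant quartic relation \cite{vG}, and products of two invariant quartics are treated in \cite{DG}. The theory of singular modular forms \cite{F} applies in degrees less than $g$, and we know of no earlier lower bound beyond that range. See \cite{FSM} for a recent account of theta relations, and \cite{CZZ} for new constructions.

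In this paper we determine the order of magnitude of the least degree $d(g)$ of a relation:
$$
c\,g\log g\;<\;d(g)\;\leq\;\tfrac32\,g\log_2g+Cg .
$$
The lower bound is the main point. A Fourier coefficient of a polynomial of degree $n$ in the $\Theta[\sigma]$'s is a sum over the representations of a quadratic form in $g$ variables as a sum of $n$ squares. For $n\leq g$ and a form of rank $n$, a rational orthogonal matrix relates any two representations, and its denominator is easy to control. For $n$ much larger than $g$ there is in general no such control. In section \ref{gram} we construct, for $n$ as large as $cg\log g$, many forms whose representations all differ by orthogonal matrices with denominator at most $2$. In section \ref{frames} we use reflections to show that the resulting linear equations have only the trivial solution. The upper bound, in section \ref{upper}, is a dimension count.

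As an application we show in section \ref{appl} that the dimension formula of \cite{DG} for Heisenberg invariants holds for the corresponding modular forms up to weight of order $g\log g$, and we find the asymptotic decomposition of these spaces. We also find the order of the degree in which the quadratic relations between the classical $\theta[\Delta]^2$ cease to generate all their relations, and of the degree in which the theta map on code polynomials ceases to be injective.

The results concern large genus. Our constant $c$ is very small, and we do not determine whether $d(g)/(g\log g)$ has a limit. The appendix recalls the three estimates from probability theory that we use.

\section{Theta constants and their relations}

\subsection{}
In this section we state the main theorem and rewrite a relation as a system of linear equations. Vectors are rows, unless they are introduced as columns. We write $|u|$ for the Euclidean length, $|u|_1=\sum|u_i|$, $\|A\|^2=\sum A_{ij}^2$ and $\ee(x)=e^{2\pi ix}$.

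\subsection{The theta map}
For $\sigma\in\FF_2^g$ and $\tau$ in the Siegel upper half space $\HH_g$ let
$$
\Theta[\sigma](\tau)\,=\,\theta[{}^\sigma_0](2\tau)\,=\,
\sum_{r\in\ZZ^g,\;r\equiv\sigma\bmod 2}e^{\pi i\,r\tau\,\tp r/2}.
$$
The substitution $X_\sigma\mapsto\Theta[\sigma]$ maps the space $\CC[X]_n$ of homogeneous polynomials of degree $n$ in $2^g$ variables onto a space $\CC[\Theta]_n$ of functions on $\HH_g$. A \emph{relation} of degree $n$ is a non-zero element of the kernel. Relations exist for $g\geq3$, since then $\dim\HH_g<2^g-1$. We denote their least degree by $d(g)$.

\subsection{Theorem}\label{main}
\emph{There are absolute constants $c,C>0$ such that for all $g\geq3$}
$$
c\,g\log g\;<\;d(g)\;\leq\;\tfrac32\,g\log_2g+Cg.
$$

After adjusting the constants, it suffices to prove this for large $g$.

\subsection{Fourier coefficients}\label{fourier}
Write $P\in\CC[X]_n$ as
$$
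P\,=\,\sum_{\sigma_1,\ldots,\sigma_n}\phi(\sigma_1,\ldots,\sigma_n)X_{\sigma_1}\cdots X_{\sigma_n},
$$
with $\phi$ symmetric. For an integral $n\times g$ matrix $A$, let $\phi(A)$ be the value of $\phi$ on the rows of $A$ modulo $2$. Then
$$
P(\ldots,\Theta[\sigma](\tau),\ldots)\,=\,\sum_A\phi(A)e^{\pi i\tr(\tp AA\tau)/2}.
$$
So $P$ maps to zero if and only if
\begin{equation}\label{coeff}
\sum_{A':\;\tp A'A'=\tp AA}\phi(A')\,=\,0\qquad\mbox{for all }A.
\end{equation}
These equations have integer coefficients. Thus if there is a relation of degree $d$, there is a real one. Multiplying it by powers of $X_0$ gives a real relation in each degree $n\geq d$.

\subsection{The constants}\label{constants}
We put
$$
R=150,\qquad \eta=\frac1{8R},\qquad \nu=\frac{\eta^2}{6},\qquad
\alpha=\frac{(\nu R)^2}{10(4R+1)}.
$$
For $a\in\ZZ$ let
$$
\hat f(a)=\Bigl(\frac{\sin(\pi a\eta/4)}{\pi a\eta/4}\Bigr)^2,\qquad \hat f(0)=1.
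$$
We choose $L$ such that
\begin{equation}\label{L}
L\geq24(1+4R^2),\qquad e^{-L/2}\sum_{a\in\ZZ}\hat f(a)(1+|a|)^{1/2}\leq e^{-1},
\end{equation}
and we take $c=\alpha/(10(4L+2))$.

In sections \ref{gram} and \ref{frames} the genus $g$ is sufficiently large, $p$ is the largest even integer $\leq\alpha g$, and
$$
h=g-p,\qquad n=\lfloor cg\log g\rfloor,\qquad m=\lfloor n^{0.9}\rfloor .
$$
Thus $h\geq g/2$, $n\geq g$ and $m\log n=o(p)$. All implied constants are absolute. By \ref{fourier}, the lower bound follows once we show that there is no real relation of degree $n$.

\section{Integral matrices with a given Gram matrix}\label{gram}

\subsection{}
In this section we find matrices $A$ for which all terms of \eqref{coeff} can be listed. Let $\mathcal O$ be the set of orthogonal $n\times n$ matrices $O$ such that $2O$ is integral.

We write an integral $n\times g$ matrix as $A=(Y\;B)$, where $Y$ has $p$ columns. We call $A$ \emph{admissible} if $wY\not\equiv0\bmod4$ for every $w\in\ZZ^n$ which has at most $m$ non-zero entries and at least one odd entry. This depends only on $A$ modulo $4$.

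\subsection{Proposition}\label{rigid}
\emph{Every admissible class modulo $4$ contains a matrix $A$ with the following property. If $A'$ is an integral $n\times g$ matrix with $\tp A'A'=\tp AA$, then $A'=OA$ for a unique $O\in\mathcal O$.}

\medskip
We will choose $Y$ at random, and then choose the columns of $B$ close to the real span of the columns of $Y$. The Gram matrix records this closeness. That will force almost every row of the first block of $A'$ to be a short combination of the rows of $Y$.

\subsection{Short combinations}
Let $\mathcal U=\{u\in\frac12\ZZ^n:|u|^2\leq R\}$. For $u\in\mathcal U$ we have $|2u|_1\leq|2u|^2\leq4R$. So $u$ has at most $4R$ non-zero entries, $|u|_1\leq2R$, and $\#\mathcal U\leq(2n+1)^{4R}$.

Let $\mathcal D$ be the set of matrices $D=I-\tp UU$, where $U$ has at most $n$ rows, all in $\mathcal U$. Then $4D$ is integral, the eigenvalues of $D$ are at most $1$, and
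\begin{equation}\label{D}
\sum_{i,j}|D_{ij}|\leq(1+4R^2)n,\qquad \#\mathcal D\leq e^{O(n\log n)}.
\end{equation}
For $w\in\ZZ^n$ we put $\ell(w)=\sum\log(1+|w_i|)$. Note that $\ell(w)\leq|w|_1$ and $\ell(w-w')\leq\ell(w)+\ell(w')$.

\subsection{The first $p$ columns}\label{first}
We claim that the given class modulo $4$ contains an $n\times p$ matrix $Y$, with rows $y_1,\ldots,y_n$, such that:
\begin{itemize}
\item[(Y1)] $|\langle y_i,y_j\rangle-8p\delta_{ij}|\leq pn^{-1/3}$ for all $i,j$;
\item[(Y2)] any $m$ rows are linearly independent modulo every odd prime;
\item[(Y3)] $wY\neq0$ for all non-zero $w\in\ZZ^n$ with $\ell(w)\leq2Ln$;
\item[(Y4)] if $D\in\mathcal D$ has rank $s\geq n^{0.8}$, then $\tp YDY\neq\tp ZZ$ for every integral matrix $Z$ with $p$ columns, at most $s/30$ rows and $\|Z\|^2\leq9sp$.
\end{itemize}

We choose the entries independently, according to their class modulo $4$:
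{\renewcommand{\arraystretch}{1.3}
$$
\begin{array}{|c|c|c|}
\hline
\mbox{class}&\mbox{values}&\mbox{probabilities}\\ \hline
0&-4,\;0,\;4&1/4,\;1/2,\;1/4\\ \hline
1&-3,\;1,\;5&13/32,\;14/32,\;5/32\\ \hline
2&-6,\;-2,\;2,\;6&1/16,\;7/16,\;7/16,\;1/16\\ \hline
3&3,\;-1,\;-5&13/32,\;14/32,\;5/32\\ \hline
\end{array}
$$
}
Each entry has mean $0$ and variance $8$. It takes any given value, or any given residue modulo an odd prime, with probability at most $1/2$. Write $Y=(Y_1\;Y_2)$, with $p/2$ columns in each block. We show that each property holds with probability $1-o(1)$, and that (Y2) and (Y3) hold already for $Y_1$.

Property (Y1) follows from \ref{hoeffding}.

By \ref{odlyzko}, $m$ given rows of $Y_1$ are dependent modulo a given odd prime with probability at most $m2^{m-p/2}$. The sum over all sets of $m$ rows and all odd primes up to $(6m)^m$ is $o(1)$. Rows which are independent modulo $3$ have a non-zero maximal minor, of absolute value at most $(6m)^m$. They are therefore independent modulo all larger primes as well. This gives (Y2).

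The argument for (Y3) is the one used for the coin weighing problem in \cite{ER}, and it is the source of the factor $\log g$. The number of $w$ with $\ell(w)\leq2Ln$ is at most
$$
e^{4Ln}\Bigl(\sum_{a\in\ZZ}(1+|a|)^{-2}\Bigr)^n\leq e^{(4L+2)n}\leq g^{\alpha g/10}.
$$
Those with at most $m$ non-zero entries are covered by (Y2). For each of the others, \ref{rogozin} shows that $wY_1=0$ has probability at most $(O(m^{-1/2}))^{p/2}\leq g^{-p/6}$. This gives (Y3).

Now fix $Y_1$ satisfying (Y3), and fix $D,Z$ as in (Y4). The equation $\tp YDY=\tp ZZ$ prescribes $\tp Y_1Dx$ for each column $x$ of $Y_2$. If $x,x'$ are two solutions with entries in $[-6,6]$, then $w=\tp(4D(x-x'))$ is integral and $wY_1=0$. By \eqref{D} and \eqref{L} we have $|w|_1\leq48(1+4R^2)n\leq2Ln$, so $w=0$. Hence each column of $Y_2$ is confined to an affine subspace of codimension $s$. By \ref{odlyzko} the equation has probability at most $2^{-sp/2}$.

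Adding zero rows, we may assume that $Z$ has exactly $\lfloor s/30\rfloor$ rows. The number of such $Z$ is at most
$$
e^{9sp/100}\Bigl(\sum_{a\in\ZZ}e^{-a^2/100}\Bigr)^{sp/30}\leq e^{0.19sp},
$$
because the sum is at most $1+10\sqrt\pi<e^3$. So (Y4) fails with probability at most $\#\mathcal D\cdot e^{-0.15n^{0.8}p}=o(1)$. The claim follows.

We fix such a $Y$. It has the following further property:
\begin{equation}\label{half}
\mbox{if $u\in\RR^n$ has at most $m$ non-zero entries and $uY\in\ZZ^p$, then $2u\in\ZZ^n$.}
\end{equation}
Indeed, by (Y2) the vector $u$ is rational and its least common denominator $d$ has no odd prime factor. If $4$ divided $d$, the vector $du$ would contradict admissibility.

\subsection{A measure on a torus}\label{torus}
Let $\beta\in\ZZ^n$ be a column. We look for columns $\mu\in\RR^p$ such that $Y\mu$ is close to $\beta$ modulo $4$. For this we use a variant of the Riesz products of harmonic analysis.

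The sum of two independent uniform variables on $[-\eta/2,\eta/2]$ has mean $0$ and variance $\nu$. Its density with respect to the Haar probability measure on $\RR/4\ZZ$ is
$$
f(x)=\sum_{a\in\ZZ}\hat f(a)\ee(-ax/4),
$$
with $\hat f$ as in \ref{constants}. Write $\hat f(w)=\prod\hat f(w_i)$. For $t\in\ZZ^p$, integration over $(\RR/4\ZZ)^p$ with respect to the Haar probability measure gives
$$
I(t):=\int\ee(t\mu/4)\prod_{i=1}^nf(y_i\mu-\beta_i)\,d\mu
\,=\sum_{w\in\ZZ^n,\;wY=t}\hat f(w)\ee(w\beta/4).
$$
By (Y3) at most one $w$ in this sum has $\ell(w)\leq Ln$. By \eqref{L} the others contribute at most
$$
e^{-Ln/2}\sum_{w\in\ZZ^n}\hat f(w)e^{\ell(w)/2}\leq e^{-n}.
$$
In particular $I(0)=1+O(e^{-n})$, and $I(0)^{-1}\prod f(y_i\mu-\beta_i)\,d\mu$ is a probability measure. We denote its expectation by $\EE$. On its support we have $y_i\mu\equiv\beta_i+\xi_i\bmod4$ with $|\xi_i|\leq\eta$.

If $\ell(w)\leq Ln$, then
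$$
\EE\,\ee(w\xi/4)=\ee(-w\beta/4)I(wY)/I(0)=\hat f(w)+O(e^{-n}).
$$
For all $w$ the two sides therefore agree up to $O(e^{-n}e^{\ell(w)})$, since this is trivial if $\ell(w)>Ln$. Extend $\xi_i\xi_j$ to a fixed smooth periodic function of one or two variables and expand it in a Fourier series. Its coefficients decay rapidly, and we get
\begin{equation}\label{cov}
\EE\,\xi_i\xi_j=\nu\delta_{ij}+O(e^{-n}).
\end{equation}

Next let $r\in\ZZ^p$ not lie in $\mathcal UY=\{uY:u\in\mathcal U\}$. Suppose that $wY=4r$ with $w\in\ZZ^n$, and put $u=w/4$. Then $|u|^2>R$, for otherwise $u$ has at most $16R$ non-zero entries and \eqref{half} gives $u\in\mathcal U$. From $(\sin x/x)^2\leq(1+x^2/3)^{-1}$ we obtain
$$
\hat f(w)\leq(1+\pi^2\eta^2|u|^2/3)^{-1}\leq(1+3\eta^2R)^{-1}\leq1-2\eta^2R.
$$
Hence $|\EE\,\ee(r\mu)|=|I(4r)|/I(0)\leq1-2\eta^2R+O(e^{-n})$. Since $1-\cos2\pi x\leq2\pi^2\operatorname{dist}(x,\ZZ)^2$ and $\pi^2<10$, it follows that
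\begin{equation}\label{far}
\EE\,\operatorname{dist}(r\mu,\ZZ)^2\geq\eta^2R/10=0.6\,\nu R.
\end{equation}

\subsection{The last $h$ columns}
For each of the last $h$ columns we take a $\beta$ in the given class modulo $4$, and we choose $\mu$ at random as in \ref{torus}. We make these choices independently and lift them to real columns $\mu_1,\ldots,\mu_h$, which form a matrix $\Lambda$. Then
$$
Y\Lambda=B+E,
$$
where $B$ is integral and lies in the given class, and the entries of $E$ are at most $\eta$ in absolute value. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the rows of $E$. With probability $1-o(1)$ we have:
\begin{itemize}
\item[(E1)] $|\langle\varepsilon_i,\varepsilon_j\rangle-\nu h\delta_{ij}|\leq\nu hn^{-1/3}$ for all $i,j$;
\item[(E2)] $\sum_k\operatorname{dist}(r\mu_k,\ZZ)^2\geq\nu Rh/2$ for all $r\in\ZZ^p$ with $r\notin\mathcal UY$ and $|r|^2\leq4Rp$.
\end{itemize}
Here (E1) follows from \eqref{cov} and \ref{hoeffding}. By \eqref{far} and \ref{hoeffding}, (E2) fails for a given $r$ with probability at most $e^{-0.32(\nu R)^2h}\leq e^{-0.16(\nu R)^2g}$. The number of $r$ to be considered is at most
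$$
e^{4Rp}\Bigl(\sum_{a\in\ZZ}e^{-a^2}\Bigr)^p\leq e^{(4R+1)p}\leq e^{0.1(\nu R)^2g}.
$$
We fix a choice satisfying (E1) and (E2), and we put $A=(Y\;B)$.

\subsection{Proof of Proposition \ref{rigid}}
Let $A'=(Y'\;B')$ be integral with $\tp A'A'=\tp AA$. Put $E'=Y'\Lambda-B'$, so that $\tp E'E'=\tp EE$. We call a row index good if the corresponding row of $Y'$ is $uY$ with $u\in\mathcal U$, and bad otherwise. Let $U$ be the matrix of these $u$, one for each good index. Let $Z$ be the matrix of the bad rows of $Y'$, and let $b$ be their number. With $D=I-\tp UU\in\mathcal D$ we have
\begin{equation}\label{ZZ}
\tp ZZ=\tp YDY.
\end{equation}

\emph{The rank of $D$ is small.}
Taking traces in \eqref{ZZ}, and using (Y1) and \eqref{D}, we find
\begin{equation}\label{trZ}
\|Z\|^2=\sum_{i,j}D_{ij}\langle y_i,y_j\rangle=8p\,(\tr D+O(n^{2/3})).
\end{equation}
A good row of $E'$ is congruent to $uE$ modulo $\frac12\ZZ^h$, because $uY\Lambda=uB+uE$. The entries of $uE$ are at most $2R\eta=1/4$ in absolute value. So this row has length at least $|uE|$. By (E1) and \eqref{D}, the bad rows $\varepsilon'$ of $E'$ therefore satisfy
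\begin{equation}\label{trE}
\sum_{\rm bad}|\varepsilon'|^2\leq\|E\|^2-\|UE\|^2
=\sum_{i,j}D_{ij}\langle\varepsilon_i,\varepsilon_j\rangle=\nu h\,(\tr D+O(n^{2/3})).
\end{equation}
Let $r$ and $\varepsilon'$ be the rows of $Y'$ and $E'$ at a bad index. Either $|r|^2>4Rp$ or (E2) applies to $r$. In both cases
$$
\frac{|r|^2}{8p}+\frac{|\varepsilon'|^2}{\nu h}\geq\frac R2 .
$$
Thus \eqref{trZ} and \eqref{trE} give $bR/2\leq2\tr D+O(n^{2/3})$.

Let $s$ be the rank of $D$. As the eigenvalues of $D$ are at most $1$, we have $\tr D\leq s$. If $s\geq n^{0.8}$, then $b\leq5s/R=s/30$ and $\|Z\|^2\leq9sp$, so \eqref{ZZ} contradicts (Y4). Hence $s<n^{0.8}$.

\emph{The support of $D$ is small.}
The positive eigenvalues of $D$ add up to at most $s$, and $\tr D\geq-O(n^{2/3})$ by \eqref{trZ}. So the absolute values of the eigenvalues add up to at most $3n^{0.8}$, and hence $\sum|D_{ii}|\leq3n^{0.8}$.

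The $i$-th column of $U$ has at most $4(1-D_{ii})$ non-zero entries, and each row of $U$ has at most $4R$. So the $i$-th row of $D$ has at most $1+16R(1+|D_{ii}|)$ non-zero entries. Choose $s$ rows which span the row space of $D$, and let $J$ be the union of their supports. Then $\#J=O(n^{0.8})$, so $\#J\leq m$. The symmetric matrix $D$ vanishes outside $J\times J$.

\emph{The matrix $O$.}
By \eqref{ZZ}, a vector orthogonal to all $y_j$ with $j\in J$ is orthogonal to all rows of $Z$. Hence $Z=VY$, where the rows of $V$ are supported in $J$. By \eqref{half}, $2V$ is integral. The $y_j$ with $j\in J$ are independent, so \eqref{ZZ} gives $\tp VV=D$. The rows of $U$ and $V$, put in their places, thus form a matrix $O\in\mathcal O$ with $Y'=OY$.

It remains to see that $B'=OB$. The equation $\tp Y'B'=\tp YB$ gives $\tp Y(\tp OB'-B)=0$, and we have
$$
\tp OB'-B=E-\tp OE'.
$$
Corresponding columns of $E$ and $E'$ have the same length, which is at most $\eta\sqrt n$. So each column $\tp w$ of $2(\tp OB'-B)$ is integral, with $wY=0$ and $|w|_1\leq4\eta n$. By (Y3) it is zero. Hence $A'=OA$.

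Finally, a row of a matrix in $\mathcal O$ has at most four non-zero entries, so $O$ is unique by (Y2). \qed

\section{Frames and reflections}\label{frames}

\subsection{}
In this section we prove the lower bound in Theorem \ref{main}. Suppose that $\phi\neq0$ is real and symmetric and satisfies \eqref{coeff}. For $O\in\mathcal O$, the integrality of $OA$ and its class modulo $2$ depend only on $A$ modulo $4$. So Proposition \ref{rigid} gives
\begin{equation}\label{orbit}
\sum_{O\in\mathcal O,\;OA\;{\rm integral}}\phi(OA)=0\qquad\mbox{for every admissible }A.
\end{equation}
Matrices other than signed permutations do occur in this sum. An example is the $4\times4$ matrix of Riemann's theta formula (\cite{Tata}, II.6), applied to four rows whose sum is even. We must show that the terms cannot cancel for all $A$. We first reduce to the orthonormal frames in a root system, which also govern the relation between codes and lattices in \cite{KKM}.

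\subsection{The lattice $K$}\label{K}
For an integral $n\times g$ matrix $A$, let $K_A$ be the lattice generated by the $u\in\frac12\ZZ^n$ with $|u|\leq1$ and $uA\in\ZZ^g$. It contains $\ZZ^n$. Among the matrices on which $\phi$ is non-zero, choose $A_0$ with $[K_{A_0}:\ZZ^n]$ minimal. Put
$$
K=K_{A_0},\qquad
\mathcal R=\{u\in K:\;|u|=1,\;2\langle u,K\rangle\subset\ZZ\},\qquad
\Omega=\operatorname{Hom}(K,\FF_2^g).
$$
We have $\#\mathcal R\leq2n+16\binom n4\leq n^4$. For $u\in\mathcal R$, the reflection $z\mapsto z-2\langle z,u\rangle u$ preserves $K$.

A \emph{frame} is an ordered orthonormal basis $F=(u_1,\ldots,u_n)$ with all $u_i\in\mathcal R$. The standard basis $F_0$ is a frame. For $\omega\in\Omega$ we write $\phi(\omega F)=\phi(\omega(u_1),\ldots,\omega(u_n))$.

\subsection{Regular homomorphisms}\label{regular}
We call $\omega\in\Omega$ \emph{regular} if:
\begin{itemize}
\item[(a)] the first $p$ components of $\omega(u)$ are not all zero, for each $u\in K\setminus\ZZ^n$ with at most $m$ non-zero entries;
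\item[(b)] $\omega(2u)\neq0$ for each $u\in\frac12\ZZ^n\setminus K$ with $|u|\leq1$.
\end{itemize}
Since $\omega(u)$ depends only on $u$ modulo $2\ZZ^n$, these are at most $(5n)^m$ conditions. Put $\epsilon=(5n)^m2^{-p}$. For large $g$ we have $\epsilon n^4<1$.

There is a regular $\omega$ with $\phi(\omega F_0)\neq0$. To see this, take a uniformly random $n\times g$ matrix $A_1$ with entries $0$ or $1$, and let $\omega(u)=u(A_0+2A_1)$ modulo $2$. Then $\phi(\omega F_0)=\phi(A_0)$, and (b) holds by the definition of $K$. For $u\in K\setminus\ZZ^n$ the value $\omega(u)$ is uniformly distributed, so (a) fails with probability at most $\epsilon$.

\subsection{The sum over the frames}
We show that for every regular $\omega$
\begin{equation}\label{framesum}
\sum_F\phi(\omega F)=0.
\end{equation}

Lift $\omega$ to a homomorphism $K\to\ZZ^g$ and add $2\kappa$, where $\kappa$ maps a basis of $K$ to independent uniform vectors in $\{0,1\}^g$. The result has the form $u\mapsto uA$, with $A=(Y\;B)$ integral. Let $w\in\ZZ^n$ have at most $m$ non-zero entries and an odd entry. If $w\in2K$, then $wY\not\equiv0\bmod4$ by (a). Otherwise $\kappa(w)$ is uniform modulo $2$, and $wY\equiv0\bmod4$ has probability at most $2^{-p}$. There are at most $(5n)^m$ classes of such $w$ modulo $4$, so we can choose $A$ admissible. By (b) we have $K_A=K$.

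Let $O\in\mathcal O$ be such that $OA$ is integral, and let $u'$ be one of the generators of $K_{OA}$. Then $u=u'O\in\frac14\ZZ^n$ has at most $16$ non-zero entries, $|u|\leq1$, and $uA$ is integral. Admissibility implies that all entries of $4u$ are even, so $u\in K_A$. Thus $K_{OA}O\subset K$.

If $\phi(OA)\neq0$, then by the choice of $A_0$ the covolume of $K_{OA}$ is at most that of $K$. Hence $K_{OA}O=K$. Since $\ZZ^n\subset K_{OA}\subset\frac12\ZZ^n$, the rows of $O$ then form a frame. Conversely, each frame $F$ consists of the rows of some $O\in\mathcal O$, with $OA$ integral and $\phi(OA)=\phi(\omega F)$. So \eqref{framesum} follows from \eqref{orbit}.

\subsection{The set $\mathcal G$}\label{G}
Let $\mathcal G\subset\Omega$ be the set of all $\omega\circ\gamma$, where $\omega$ is regular and $\gamma$ is an isometry of $K$. Isometries permute the frames, so \eqref{framesum} holds on $\mathcal G$.

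For $u\in\mathcal R$ we define the subgroup
$$
\Omega_u=\{\,z\mapsto2\langle z,u\rangle y\;:\;y\in\FF_2^g\,\}\subset\Omega,
$$
and we put $\mathcal G_u=\mathcal G+\Omega_u$. In each coset of $\Omega_u$ contained in $\mathcal G_u$, the proportion of elements outside $\mathcal G$ is at most $\epsilon$.

In fact, after applying an isometry we may assume that the coset contains a regular $\omega$. Add $2\langle\,\cdot\,,u\rangle y$ to it, with $y$ uniform. Each of the values that occur in (a) and (b) either is unchanged or becomes uniformly distributed. So each condition fails with probability at most $2^{-p}$.

\subsection{Partial frames}\label{partial}
For an orthonormal sequence $S=(u_1,\ldots,u_j)$ in $\mathcal R$ let
$$
\Psi_S(\omega)=\sum_{F\;{\rm begins\;with}\;S}\phi(\omega F).
$$
We prove by induction on $j$ that $\Psi_S$ vanishes on $\mathcal G$. The case $j=0$ is \eqref{framesum}.

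Assume that $\Psi_S$ vanishes on $\mathcal G$ and that $j<n$. In what follows $u,v$ run over the elements of $\mathcal R$ orthogonal to $S$. Define $\psi_u$ to be $\Psi_{(S,u)}$ on $\mathcal G_u$ and $0$ elsewhere. If $z$ belongs to a frame containing $u$, then $2\langle z,u\rangle$ is even. Hence $\psi_u$ is invariant under translation by $\Omega_u$. We also have $\psi_{-u}=\psi_u$.

The symmetry of $\phi$ gives the matrix identity
$$
(n-j)\sum_u\Psi_{(S,u)}(\omega)\;\tp uu\,=\,\Psi_S(\omega)\Bigl(I-\sum_{i\leq j}\tp u_iu_i\Bigr).
$$
So the function
$$
Q=\Bigl\|\sum_u\psi_u\,\tp uu\Bigr\|^2=\sum_{u,v}\langle u,v\rangle^2\psi_u\psi_v
$$
vanishes on $\mathcal G$. By the Cauchy--Schwarz inequality, $Q\leq n^4\sum\psi_u^2$ everywhere. Let $\EE$ now denote the mean over $\Omega$. As $\psi_u^2$ is supported on $\mathcal G_u$ and is constant on the cosets of $\Omega_u$, section \ref{G} gives
\begin{equation}\label{Qup}
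\EE\,Q\leq\epsilon n^4\sum_u\EE\,\psi_u^2.
\end{equation}

On the other hand, we claim that $\EE\,\psi_u\psi_v\geq0$ whenever $\langle u,v\rangle\neq0$. This is clear for $v=\pm u$. Otherwise, after a change of sign, we may assume that $\langle u,v\rangle=1/2$. Then $u-v\in\mathcal R$. The reflection $\gamma$ in $u-v$ fixes $S$ and interchanges $u$ and $v$, so $\psi_v(\omega)=\psi_u(\omega\circ\gamma)$. Moreover
$$
(\omega\circ\gamma)(z)=\omega(z)+2\langle z,u\rangle y+2\langle z,v\rangle y,\qquad y=\omega(u-v).
$$
Thus the involution $\omega\mapsto\omega\circ\gamma$ preserves each coset of $\Omega_u+\Omega_v$, and $\psi_u$ and $\psi_v$ have the same mean on such a coset. Since $\psi_u$ is invariant under $\Omega_u$ and $\psi_v$ under $\Omega_v$, the mean of $\psi_u\psi_v$ on the coset is the product of these two means. It is therefore a square, which proves the claim.

It follows that $\EE\,Q\geq\sum_u\EE\,\psi_u^2$. As $\epsilon n^4<1$, comparison with \eqref{Qup} shows that all $\psi_u$ are zero. This completes the induction.

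\subsection{The lower bound}
Taking $S=F_0$ in \ref{partial}, we find that $\phi(\omega F_0)=0$ for every regular $\omega$. This contradicts \ref{regular}. So there is no relation of degree $n$, and $d(g)>cg\log g$ for large $g$. \qed

\section{The existence of relations}\label{upper}

\subsection{}
In this section we prove the upper bound, and $n$ is again an arbitrary degree. We compare dimensions by means of the proportionality principle. This principle was used to compute the degree of the image of the theta map in \cite{G}; see \cite{BG} for other dimension counts in large genus.

\subsection{The degree of the image}
Let $V\subset\PP^{2^g-1}$ be the closure of the image of $\HH_g$ under the $\Theta[\sigma]$'s. It is irreducible of dimension $G=g(g+1)/2$, and $\dim\CC[\Theta]_n$ is its Hilbert function. Moreover $\CC[\Theta]_{2k}\subset M_k(\Gamma)$, where $\Gamma=\Gamma_g(4,8)$ (\cite{Igusa}, \cite{SM}). The proportionality theorem of Hirzebruch and Mumford (\cite{Mu}, \cite{vdG}) states that, for fixed $g$ and $k\to\infty$,
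$$
\dim M_k(\Gamma)\,\sim\,k^G\,[\Gamma_g:\Gamma]\prod_{j=1}^g\frac{|\zeta(1-2j)|}{2\,(2j-1)!!}.
$$
The index is at most $8^{4g^2}$. Since $|\zeta(1-2j)|\leq(2j-1)!$, the $j$-th factor is at most $(2g)^j$. Together with $G!\leq g^{2G}$, this gives
$$
\deg V\leq2^{12g^2}g^{3G}.
$$

\subsection{The upper bound}
The Hilbert function of an irreducible complex projective variety $V$ of dimension $G$ is at most $\deg V\cdot\binom{n+G}{G}$ in every degree $n$ \cite{Ch}. So for $n\leq g^2$ we have
$$
\log_2\dim\CC[\Theta]_n\leq\tfrac32g^2\log_2g+O(g^2).
$$
In the same range $\dim\CC[X]_n\geq2^{gn}/n!\geq2^{n(g-2\log_2g)}$. Hence there is an absolute constant $C_0$ such that, for large $g$,
\begin{equation}\label{excess}
\dim\CC[\Theta]_n<2^{-3g^2}\dim\CC[X]_n
\qquad\mbox{if}\quad\tfrac32g\log_2g+C_0g\leq n\leq g^2.
\end{equation}
There are thus relations in all these degrees. This completes the proof of Theorem \ref{main}. \qed

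\section{Applications to modular forms of level two}\label{appl}

\subsection{}\label{setting}
We recall the setting of \cite{DG}, section 1 and appendix B. The Heisenberg group $H_g$ consists of the operators
$$
X_\sigma\longmapsto t(-1)^{\sigma\cdot y}X_{\sigma+x}\qquad(t^4=1,\;\;x,y\in\FF_2^g).
$$
It acts irreducibly on $\CC[X]_1$. It is normal in a finite group $\tilde H_g$ of unitary operators with $\tilde H_g/H_g=Sp(2g)$. Conjugation induces the standard action of $Sp(2g)$ on $\FF_2^{2g}$, the quotient of $H_g$ by its scalars.

The theta map sends $W_{4k}:=\CC[X]_{4k}^{H_g}$ equivariantly onto a subrepresentation $M_{2k}^\theta(\Gamma_g(2))$ of $M_{2k}(\Gamma_g(2))$. It is shown in \cite{DG} that
\begin{equation}\label{dim}
\dim W_{4k}=2^{-2g}\left(\binom{2^g+4k-1}{4k}+(2^{2g}-1)\binom{2^{g-1}+2k-1}{2k}\right).
\end{equation}

\subsection{Theorem}\label{decomp}
\emph{Let $c$ be as in Theorem \ref{main}, and fix $\delta>0$.}
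\begin{itemize}
\item[(i)] \emph{If $4k\leq cg\log g$, then $M_{2k}^\theta(\Gamma_g(2))\cong W_{4k}$ as representations of $Sp(2g)$. In particular, its dimension is given by \eqref{dim}.}
\item[(ii)] \emph{If moreover $k\geq(1+\delta)g$, the multiplicity of an irreducible representation $\rho$ in $M_{2k}^\theta(\Gamma_g(2))$ is}
$$
(1+o(1))\,\frac{\dim\rho\cdot\dim W_{4k}}{|Sp(2g)|}
$$
\emph{as $g\to\infty$, uniformly in $k$ and $\rho$.}
\item[(iii)] \emph{For large $g$, every irreducible representation of $Sp(2g)$ occurs in $M_{2k}^\theta(\Gamma_g(2))$ for all $k\geq(1+\delta)g$.}
\item[(iv)] \emph{For large $g$ and every irreducible $\rho$, the least degree $4k$ in which $\rho$ occurs in the kernel of the theta map on $W_{4k}$ lies between $cg\log g$ and $\frac32g\log_2g+O(g)$.}
\end{itemize}

\subsection{The character of $W_{4k}$}\label{character}
Let $n=4k$ with $(4+4\delta)g\leq n\leq g^2$, and let $g$ be large. Put $N=2^g$ and $r_0=g-\sqrt g$. For $U\in\tilde H_g$ let $a=\max(|\tr U|,N2^{-r_0/2})$.

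The trace of $U$ on $\CC[X]_n$ is the coefficient of $z^n$ in $\exp(\sum_j\tr(U^j)z^j/j)$. On the circle $|z|=n/a\leq1/2$, the terms with $j\geq2$ add up to at most $Nn^2/a^2\leq n^22^{-\sqrt g}\leq1$ in absolute value. By Cauchy's estimate and the inequality $n!\leq e\sqrt n(n/e)^n$,
$$
|\tr(U|\CC[X]_n)|\leq e\,(ae/n)^n\leq e^2\sqrt n\,(a/N)^n\dim\CC[X]_n.
$$

Suppose that $U$ lifts $\gamma\in Sp(2g)$, and let $r$ be the rank of $\gamma-1$. The number $|\tr U|^2$ is the trace of conjugation by $U$ on $\operatorname{End}(\CC[X]_1)$. This space has a basis of $N^2$ Heisenberg operators, which conjugation permutes, up to roots of unity, as $\gamma$ does. So $|\tr U|^2\leq N^22^{-r}$.

By Schur orthogonality for $H_g$, the mean of $|\tr U|^2$ over the lifts of $\gamma$ is $1$. Hence the mean of $(|\tr U|/N)^n$ is at most $N^{-2}2^{-r(n-2)/2}$. The trace of $\gamma$ on $W_n$ is the mean of the traces of its lifts on $\CC[X]_n$, and $\dim\CC[X]_n\leq N^2\dim W_n$ by \eqref{dim}. Therefore
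$$
\frac{|\tr(\gamma|W_n)|}{\dim W_n}\leq e^2\sqrt n\,\bigl(2^{-r(n-2)/2}+2^{2g-r_0n/2}\bigr).
$$

The kernel of $\gamma-1$ is the orthogonal complement of its image $T$. So $\gamma$ is determined by $T$ and an isomorphism $\FF_2^{2g}/T^\perp\to T$, and there are at most $2^{2gr}$ elements $\gamma$ with a given $r$. As $|Sp(2g)|\leq2^{2g^2+g}$, we find
$$
\sum_{\gamma\neq1}\frac{|\tr(\gamma|W_n)|}{\dim W_n}\leq
e^2\sqrt n\Bigl(\sum_{r\geq1}2^{r(2g+1-n/2)}+2^{2g^2+3g-r_0n/2}\Bigr)=o(1).
$$
By the orthogonality of characters, the multiplicity of $\rho$ in $W_n$ is thus
$$
(1+o(1))\dim\rho\cdot\dim W_n/|Sp(2g)|,
$$
uniformly in $n$ and $\rho$.

\subsection{Proof of Theorem \ref{decomp}}
Part (i) follows from Theorem \ref{main}, and (ii) follows from (i) and \ref{character}.

For large $g$, part (ii) applies to the two smallest integers $k\geq(1+\delta)g$. Multiplication by the non-zero invariant form $\sum_\Delta\theta[\Delta]^8\in M_4^\theta(\Gamma_g(2))$ is injective and equivariant, and it raises $k$ by $2$. This gives (iii).

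Finally, let $n$ be the least multiple of $4$ in the range of \eqref{excess}. By \ref{character} the $\rho$-isotypic component of $W_n$ has dimension at least $2^{-3g^2}\dim\CC[X]_n$. By \eqref{excess} the theta map is not injective on it. Together with (i), this proves (iv). \qed

\subsection{The squares of the classical theta constants}
For an even characteristic $\Delta=[{}^a_b]$ one has (\cite{Igusa}, IV.1)
$$
\theta[\Delta]^2=\sum_\sigma(-1)^{\sigma\cdot b}\Theta[\sigma]\Theta[\sigma+a].
$$
The quadrics on the right form a basis of $\CC[X]_2$, so they define the Veronese embedding of $\PP^{2^g-1}$. The ideal of the Veronese variety is generated by quadrics. These give the classical quadratic relations between the $\theta[\Delta]^2$, of which Jacobi's identity is the first.

The quadratic relations generate all relations of degree $k$ between the $\theta[\Delta]^2$ exactly when the theta map is injective on $\CC[X]_{2k}$, that is, when $2k<d(g)$. So for large $g$ the ideal of relations has further minimal generators, and the first of them has degree $\lceil d(g)/2\rceil$, which is of order $g\log g$.

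\subsection{Codes and lattices}
The genus $g$ weight enumerator of a doubly even self-dual binary code $\mathcal C$ of length $n$ is an $\tilde H_g$-invariant polynomial of degree $n$. The theta map sends it to the genus $g$ theta series of the even unimodular lattice $\{x/\sqrt2:x\in\ZZ^n,\;x\bmod2\in\mathcal C\}$ (\cite{Du}, \cite{R}).

The theta map on $\tilde H_g$-invariants is not surjective onto the modular forms of level one and even weight for $g\geq4$ \cite{OSM}. Its kernel in genus four is the subject of \cite{FO} and \cite{OPY}. By Theorem \ref{decomp}(iv), applied to the trivial representation, its kernel begins in a degree of order $g\log g$. In particular, for $n\leq cg\log g$ the theta series of these lattices satisfy only those linear relations which already hold between the weight enumerators.

\appendix

\section{Three estimates for independent random variables}

\subsection{Hoeffding's inequality}\label{hoeffding}
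Let $x_1,\ldots,x_k$ be independent, each with values in an interval of length $l$. Then $\sum(x_i-\EE\,x_i)\geq t>0$ has probability at most $\exp(-2t^2/(kl^2))$, and the same bound holds for the lower tail \cite{Ho}.

\subsection{Affine subspaces}\label{odlyzko}
Let $x_1,\ldots,x_k$ be independent, with values in a field, and suppose that none of them takes any value with probability more than $1/2$. Then $(x_1,\ldots,x_k)$ lies in a given affine subspace of codimension $s$ with probability at most $2^{-s}$ (cf.\ \cite{Od}). Indeed, on the subspace some $s$ coordinates are functions of the others.

\subsection{The Kolmogorov--Rogozin inequality}\label{rogozin}
Let $x_1,\ldots,x_k$ be independent and integer valued, and suppose again that none of them takes any value with probability more than $1/2$. Then their sum takes any given value with probability $O(k^{-1/2})$, with an absolute implied constant \cite{Ro}.

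\end{document}
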